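\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mythm}{Theorem}
\renewcommand{\themythm}{\Alph{mythm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\S{\mathrm{S}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent\textsc{Step #1}}

\title{Transverse contact structures on Seifert manifolds:\\ a short proof of their characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
P~Massot proved that a contact structure on a closed Seifert manifold is isotopic to one transverse to the fibers exactly when it is universally tight with negative twisting number, and that it is then symplectically fillable. We give a simpler proof. In the hard direction, the analysis of lifted contact structures on three kinds of universal cover is replaced by one explicit construction of immersed overtwisted disks, whose double points are too short to survive in any universal cover.
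\end{abstract}

\section*{Introduction}

Call a plane field geodesible if, for a suitable Riemannian metric, geodesics which start out tangent to it stay tangent to it. By the work of Y~Carri\`ere \cite{Carriere}, coorientable geodesible contact structures on closed 3--manifolds are, apart from some examples on torus bundles, those transverse to a Seifert fibration. P~Massot's study of them in \cite{Massot} starts from a characterization of their isotopy classes, which is the subject of this paper.

As in \cite{Massot}, Seifert manifolds and their fibers are oriented, and contact structures are positive and cooriented. A regular fiber is framed by the nearby fibers. When an isotopy carries it to a Legendrian curve, we can count the turns of the contact framing relative to the transported framing. The \emph{twisting number} $t(\xi)$ is the supremum of this count over all such isotopies. A contact structure is \emph{transverse} if it is nowhere tangent to the fibers.

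\begin{mythm}[Massot; Sections \ref{S:transverse} and \ref{S:converse}]\label{thm:main}
For a contact structure $\xi$ on a closed Seifert 3--manifold $V$, the following are equivalent:
\begin{itemize}
\item[(i)] $\xi$ is isotopic to a transverse contact structure;
\item[(ii)] $\xi$ is universally tight and $t(\xi)<0$.
\end{itemize}
Moreover, transverse contact structures on $V$ are (weakly) symplectically fillable.
\end{mythm}

This is Theorem~A of \cite{Massot}; we do not revisit the counts of isotopy classes given there. For circle bundles the equivalence is due to E~Giroux \cite{Giroux01}. Fillability and universal tightness of transverse structures were proved by P~Lisca and G~Mati\'c \cite{LM}, and related results for small Seifert manifolds by P~Ghiggini \cite{Ghiggini}. Our proofs of fillability and of (i)$\Rightarrow$(ii) are variants of those in \cite{Giroux01,Massot}.

The difficulty lies in (ii)$\Rightarrow$(i). If $t(\xi)=-n$, one first makes the fibers Legendrian outside some solid tori, and we borrow this step from \cite{Giroux01,Massot}. Massot then uses Giroux's theory of orbit flips, the description of the universally tight structures on toric annuli and solid tori, and a lattice point criterion for the twisting number. He argues separately according to whether the universal cover is $\S^3$ without exceptional fibers, $\S^3$ with exceptional fibers, or $\R^3$.

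We use no classification result in a covering space, and no prior knowledge of which toric annuli or solid tori are universally tight. We cut the solid tori into basic slices. If two slices have opposite signs, an explicit ribbon joins two bypasses into an immersed overtwisted disk. The loop at each double point is homotopic to a closed orbit of the circle action of period at most $1/n$. A degree count shows that no such orbit is contractible, so the disk embeds in the universal cover. Hence all signs agree, and a single formula then gives a transverse structure isotopic to $\xi$.

Immersed overtwisted disks which embed in a cover were used by R~Gompf \cite[Proposition~5.1]{Gompf}, and the link between mixed signs and overtwisted covers goes back to \cite{Giroux00,Honda}. It is also well known that bypasses can be slid, and that two bypasses on opposite sides of one arc form an overtwisted disk. What we add is the control of the double points created by sliding, and its match with the bound on periods.

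We assume familiarity with convex surfaces \cite{Giroux91,Honda}; the facts we need on basic slices and solid tori are stated in Sections \ref{S:annuli} and \ref{S:solid}. We also use that weakly fillable structures are tight \cite{Gromov,El90}, and the Bennequin--Eliashberg inequalities \cite{Bennequin,El92}: in a tight manifold, the Euler class vanishes on embedded spheres, and Legendrian and transverse knots of genus $g$ satisfy $tb\le 2g-1$ and $sl\le 2g-1$ respectively.

\section{Seifert manifolds}\label{S:seifert}

The fibers of $V$ are the orbits of a vector field $X$ whose regular orbits have period $1$. We write $B$ for the base orbifold, $\chi$ for its Euler characteristic, and $e$ for the rational Euler number, which is $-1$ for the Hopf fibration. A \emph{fibered solid torus} is a neighborhood of a fiber of the form
\[
W=(D^2\times\R)\big/\bigl((\zeta,\theta)\sim(\tau\zeta,\theta+1/\alpha)\bigr),\qquad X=\partial_\theta,
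\]
where $\tau$ is a primitive $\alpha$-th root of unity. We write $\zeta=\rho e^{i\varphi}$. On $\partial W$, the meridian class $M$ and the fiber class $F$ satisfy $M\cdot F=\alpha$. An integral class $xM+yF$, with $x,y$ rational, is homotopic in $W$ to the core followed for time $y$.

One of the following holds \cite{Orlik,Scott}.
\begin{itemize}
\item $\chi\le0$, and $V$ is equivariantly covered by $\R^2\times\R/\Z$.
\item $\chi>0$, $e=0$, and $V$ is finitely covered by the product fibration $\S^2\times\S^1$.
\item $\chi>0$, $e\ne0$, and the universal cover is $\S^3\subset\C^2$, possibly with reversed orientation. The lifted flow is $(e^{2\pi ipt/l}z_1,e^{2\pi iqt/l}z_2)$, where $p,q,l$ are positive integers and $p,q$ are coprime.
\end{itemize}
In the last case the covering has degree $l$ on regular fibers. If $k$ is its degree on the base, then $k\chi=1/p+1/q$ and $k|e|/l=1/(pq)$, so that
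\begin{equation}\label{eq:weights}
(p+q)/l=\chi/|e|.
\end{equation}

\begin{lem}\label{lem:period}
Let $n$ be a positive integer with $\chi+ne\le0$. Then no closed orbit of $X$ of period $y\in(0,1/n]$ is contractible in $V$.
\end{lem}

\begin{proof}
If $\chi\le0$, the flow on the universal cover has no closed orbit. Otherwise $0<\chi\le n|e|$, and by \eqref{eq:weights} its closed orbits have periods at least $l/\max(p,q)>l/(p+q)\ge1/n$.
\end{proof}

\section{Bypasses in toric annuli}\label{S:annuli}

This section leads to our main tool, Lemma~\ref{lem:slide}.

\subsection{Standard tori}

A cooriented torus $T=\{z=0\}$ is \emph{standard} if it comes with coordinates $(u,w,z)\in(\R/\Z)^2\times(-\delta,\delta)$ in which $\xi$ is defined by
\[
\lambda_c=\sin(2\pi u)\,(dw+c\,du)+\cos(2\pi u)\,dz
\]
for a constant $c$. We call $z>0$ the outer side. The dividing set $\{\cos 2\pi u=0\}$ consists of two circles, and we give each the sign of $\sin2\pi u$. Their class $d$ is oriented by $d\cdot v=\int_v du$. The torus is ruled by Legendrian lines of direction $(1,-c)$, and we say that it has \emph{ruling} $v$ if $v$ is a positive multiple of this vector. By flexibility, a convex torus with two dividing curves of class $d$ can be made standard with any ruling $v$ such that $d\cdot v>0$.

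A \emph{segment} is a piece of ruling line along which $u$ runs through $[u_0,u_0+1]$, with $u_0=\pm1/4$. Its \emph{sign} is that of the dividing curve through its midpoint. Its ends coincide when $c\in\Z$.

\begin{lem}\label{lem:collar}
Let $T$ be standard with constant $c_0$, and let $c(z)$ be a bounded function, equal to $c_0$ near $0$, with $|c'|<2\pi$. Inside any neighborhood of $T$, the germ of the coordinates along $T$ extends to a contact embedding of $(T\times\R,\ker\lambda_{c(z)})$.
\end{lem}

\begin{proof}
For $c=c_0$, cut off the contact Hamiltonian of $\partial_z$ by a function of $z$ and use the resulting flow. In general, put $\kappa=(c-c_0)/2\pi$. The diffeomorphism
\[
(u,w,z)\mapsto\bigl(u,\;w-\kappa(z)\sin2\pi u\cos2\pi u,\;z+\kappa(z)\sin^22\pi u\bigr)
\]
pulls $\lambda_{c_0}$ back to $\lambda_{c(z)}$.
\end{proof}

A piecewise smooth Legendrian curve in an immersed surface is \emph{untwisted} if some vector field along it is transverse both to $\xi$ and to the surface. Untwisted arcs which meet at points where the surface is tangent to $\xi$ form an untwisted curve. A \emph{double loop} of an immersed disk is the image of a path joining two distinct points with the same image.

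\begin{lem}\label{lem:lift}
If an immersed disk has untwisted Legendrian boundary and no contractible double loop, then $\xi$ is not universally tight.
\end{lem}

\begin{proof}
The disk lifts to an embedded disk in the universal cover. Its boundary, with corners rounded, is a Legendrian unknot with $tb=0$.
\end{proof}

\begin{defn}
A \emph{bypass based on a segment} $a\subset T$ is an immersed half-disk bounded by $a$ and an untwisted Legendrian arc, which meets $T$ only along $a$ and is tangent to $\partial_z$ there.
\end{defn}

A bypass is tangent to $\xi$ at the ends of $a$. Thus two bypasses based on $a$ from opposite sides form an immersed disk with untwisted boundary.

\subsection{Basic slices}

We recall the following from \cite[Section~4]{Honda}. A \emph{basic slice} is a tight toric annulus $N$ such that:
\begin{itemize}
\item its outer and inner faces are convex with two dividing curves each, of classes $d$ and $d'$ with $d\cdot d'=1$;
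\item the dividing curves of any convex torus parallel to the faces have, up to sign, a class in the closed cone spanned by $d$ and $d'$.
\end{itemize}
When the faces are standard, their rulings trivialize $\xi$ along $\partial N$. The resulting relative Euler class is determined by a \emph{sign} $s=\pm1$, which does not depend on the rulings. Namely, let $A$ be a convex annulus joining ruling curves of class $v$, oriented so that its outer boundary is $v$. The value of the class on $A$ is
\begin{equation}\label{eq:euler}
\chi(A_+)-\chi(A_-)=s\,(d-d')\cdot v.
\end{equation}

\begin{lem}\label{lem:bypass}
Let $N$ be a basic slice of sign $s$ and $v$ a primitive class.
\begin{itemize}
\item[a)] If the outer face is standard with ruling $v$ and $d\cdot v>d'\cdot v>0$, then $N$ contains an embedded bypass based on a segment of sign $s$ of this face.
\item[b)] If the inner face is standard with ruling $v$ and $d'\cdot v>d\cdot v>0$, then $N$ contains an embedded bypass based on a segment of sign $-s$ of this face.
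\end{itemize}
\end{lem}

\begin{proof}
Move the other face slightly into $N$ so that it too is standard with ruling $v$. Take $A$ as above, tangent to $\partial_z$ near its boundary. Along $\partial A$, it is tangent to $\xi$ exactly on the dividing curves of the faces, and these tangencies have the sign of $\sin 2\pi u$.

Put $k=\min(d\cdot v,d'\cdot v)$. If fewer than $2k$ dividing arcs crossed $A$, Legendrian realization would give a core curve with twisting in $(-k,0]$. This curve would lie on a convex torus parallel to the faces. That is impossible, since every nonzero integral class in the cone of $d$ and $d'$ has intersection at least $k$ with $v$.

So $2k$ arcs cross $A$, there is no closed dividing curve, and $|(d-d')\cdot v|$ further arcs have both ends on the given face. The $2k$ regions between crossing arcs alternate in sign and cancel in \eqref{eq:euler}. Each further arc accounts for one more disk region. By \eqref{eq:euler}, these regions all have sign $s$ in case a) and $-s$ in case b).

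Take an innermost one. It contains one tangency point of $\partial A$. Join the two neighboring tangency points by an arc running just outside this region, which starts and ends along the lines of tangency. This arc misses the dividing set, so Legendrian realization makes it Legendrian and untwisted. It cuts off the required bypass.
\end{proof}

\subsection{A sliding lemma}

\begin{lem}\label{lem:slide}
Let $N$ be a basic slice of sign $s$ whose outer face $T$ is standard with ruling $v$. Let $v'$ be a primitive class with $d\cdot v'>d'\cdot v'>0$. Then every segment $a\subset T$ of sign $s$ is the base of a bypass in $N$ such that the class $\mu$ of each double loop, suitably oriented, satisfies $d\cdot\mu=1$ and lies in the closed cone spanned by $v$ and $v'$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:collar} gives a collar $T\times[-\ell,0]\subset N$ with contact form $\lambda_{c(z)}$, where $c$ is monotone, constant near the ends, $|c'|<2\pi$, and $T\times\{-\ell\}$ has ruling $v'$. The rulings trivialize $\xi$ on the collar, so the rest of $N$ is a basic slice of sign $s$. By Lemma~\ref{lem:bypass}~a), it contains an embedded bypass based on a segment $a'\subset T\times\{-\ell\}$ of sign $s$. We join $a'$ to $a$ by a ribbon.

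As their signs agree, $a$ and $a'$ have lifts to the $(u,w)$--plane over the same interval $[u_0,u_0+1]$. Choose a function $g$, constant near the ends of $[-\ell,0]$, such that the surface
\[
\Sigma=\{w+c(z)u=g(z)\}\subset\R^2\times[-\ell,0]
\]
contains both lifts. The contact form restricts on $\Sigma$ to
\[
\bigl(\cos2\pi u+(g'-c'u)\sin2\pi u\bigr)\,dz .
\]
So $\Sigma$ is tangent to $\xi$ where $\cot2\pi u-c'u=-g'$. On each interval $(j/2,(j+1)/2)$, $j\in\Z$, the left side has negative $u$--derivative and goes from $+\infty$ to $-\infty$. Each such interval therefore contains exactly one solution, which depends smoothly on $z$.

The two curves of solutions issued from the ends of $a'$ thus reach the ends of $a$. They are Legendrian and untwisted, since $\Sigma$ is tangent to $\xi$ along them. With $a$ and $a'$ they bound a rectangle in $\Sigma$ whose width in $u$ is less than $3/2$. Project it to the collar and attach the bypass based on $a'$.

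Two points of the rectangle with the same image have the same $z$, and their $u$--coordinates differ by $\pm1$. Hence they differ by $\pm\mu$, where $\mu=(1,-c(z))$ is integral. This class satisfies $d\cdot\mu=1$, and it lies between $v$ and $v'$ because $c$ is monotone. There are no other double points.
\end{proof}

\section{Contact structures on solid tori}\label{S:solid}

Here we state the part of the classification that we use; see \cite{Giroux00} and \cite[Sections 3.4 and~4]{Honda}. The \emph{Euler number} of a contact solid torus with standard boundary is the Euler number of $\xi$ on a meridian disk, relative to the ruling vector field.

\begin{thm}[E~Giroux, K~Honda]\label{thm:solid}
Let $W$ be a tight solid torus with convex boundary and meridian $M$.
\begin{itemize}
\item[a)] The dividing curves of $\partial W$ are not meridians. If there are more than two, then $W$ contains a parallel convex torus with fewer dividing curves of the same slope.
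\end{itemize}
Suppose there are two, and orient their class $d$ so that $m=d\cdot M>0$.
\begin{itemize}
\item[b)] Every primitive class in the open cone spanned by $d$ and $M$ is the class of the dividing curves of a convex torus parallel to $\partial W$.
\item[c)] There are nested convex tori $\partial W=T_0,T_1,\dots,T_k$, each with two dividing curves, whose classes $d=d_0,\dots,d_k$ lie in the cone of $d$ and $M$. The numbers $m_j=d_j\cdot M$ decrease strictly to $m_k=1$, and $T_{j-1}$ and $T_j$ are the outer and inner faces of a basic slice $N_j$. If $N_j$ has sign $s_j$, the Euler number of $W$ is $\sum s_j(m_{j-1}-m_j)$.
\item[d)] Two such tight structures which agree near $\partial W$ and have the same Euler number are isotopic relative to $\partial W$.
\end{itemize}
\end{thm}

\section{Properties of transverse contact structures}\label{S:transverse}

In this section $\xi$ is transverse. We prove that it is fillable and satisfies (ii). These properties do not depend on the coorientation, so we let $X$ define it.

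\subsection{Symplectic fillings}

We use the disk bundle, as in \cite{Massot}. Let $\beta$ be an invariant 1--form on $V$ with $\beta(X)=1$, and $\sigma$ the pull-back of an area form on $B$. Let $E\to B$ be the orbifold disk bundle with boundary $V$, and $r$ the squared norm on its fibers. The form $r\beta$ extends smoothly over the zero section. For small $\varepsilon>0$, the form $\sigma+\varepsilon\,d(r\beta)$ is symplectic, induces the given orientation on $V$, and is positive on $\xi$.

The singular points of $E$ are the centers of the disks over the cone points. By the equivariant Darboux theorem, each has a neighborhood which is a ball in $\C^2/G$, where $G\subset U(2)$ is cyclic and acts freely on $\S^3$. The standard contact structure on the lens space $\S^3/G$ has a Stein filling \cite{Giroux00,Honda}. Rescale it and glue it in place of a smaller ball. The result is a weak filling of $(V,\xi)$.

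In particular, transverse structures on closed Seifert manifolds are tight.

\subsection{Universal tightness and twisting number}

Suppose $\chi\le0$. We adapt the argument of \cite[Section~2]{Giroux01}. Lift $\xi$ to $\R^2\times\R/\Z$, with a given regular fiber lifting to the axis. Trivialize this circle bundle again by parallel transport along rays, using $\xi$ as a connection. Then
\[
\xi=\ker(d\theta+f\rho^2d\varphi)
\]
for a smooth function $f$. The contact condition is $2f+\rho\,\partial_\rho f>0$, so $f>0$ and $f\rho^2$ increases along rays. Hence $(\zeta,\theta)\mapsto(\sqrt f\,\zeta,\theta)$ is a contact embedding into $(\R^2\times\R/\Z,\ker(d\theta+\rho^2d\varphi))$.

Its lift embeds the universal cover of $V$ in the standard $\R^3$, so $\xi$ is universally tight. Its target is the complement of a Hopf circle in the standard $\S^3$, where the framed axis becomes an unknot with its Seifert framing. Any isotopy of the given fiber lifts, so the inequality $tb\le-1$ gives $t(\xi)<0$.

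Suppose $\chi>0$. Finite covers of $(V,\xi)$ are transverse, hence tight. A transverse plane field on $\S^2\times\S^1$ has Euler number $\pm2$ on $\S^2$, so $e\neq0$. The universal cover is therefore $\S^3$, and it is tight.

Its orientation is the complex one. Indeed, projection along $X$ identifies the lift of $\xi$ with the standard plane field. So the transverse unknot $\{z_2=0\}$ has $sl=-1$ for the complex orientation, and would have $sl=+1$ for the other one.

Regular fibers of $\S^3$ are thus positive $(p,q)$ torus knots, with genus $(p-1)(q-1)/2$ and framing $pq$. An isotopy from a regular fiber of $V$ to a Legendrian curve with twisting $t$ lifts, and gives such a knot with $tb=pq+lt$. Bennequin's inequality yields $lt\le-p-q$. Hence $t(\xi)<0$.

\section{Normal forms}\label{S:normal}

From now on $\xi$ is tight and $t(\xi)=-n<0$. By flexibility:
\begin{itemize}
\item[$(*)$] if a convex torus is parallel to the boundary of a fibered solid torus, then its dividing set has geometric intersection at least $2n$ with $F$.
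\end{itemize}

\subsection{Legendrian fibers}

The following is the normal form of \cite{Giroux01,Massot}, written with a complex 1--form so that it extends over the solid tori.

\begin{prop}\label{prop:normal}
After an isotopy of $\xi$, there are finitely many disjoint fibered solid tori $W$ containing the exceptional fibers, integers $m=m(W)\ge1$, and a complex 1--form $\omega$ on $V$ with $\omega(X)=0$ and $L_X\omega=2\pi in\,\omega$, such that:
\begin{itemize}
\item[a)] $\xi$ is defined by $\Re\omega$ outside the solid tori and near their boundaries;
\item[b)] $\omega=e^{2\pi in\theta}\zeta^{m-1}d\zeta$ on a neighborhood of each $W$;
\item[c)] each $\partial W$ is standard with ruling $F$, with $z$ a positive multiple of $\log\rho$, and its dividing class satisfies $d\cdot F=n$ and $d\cdot M=m$.
\end{itemize}
Moreover $\chi+ne\le0$, so Lemma~\ref{lem:period} applies.
\end{prop}

\begin{proof}
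We may assume that a regular fiber is Legendrian with twisting $-n$, and that $\xi=\ker\Re(e^{2\pi in\theta}d\zeta)$ near it. Take a smaller disk in $B$ around this fiber, and cut its complement along disjoint arcs into disks with at most one cone point each. Make the annuli over these arcs convex, relative to a neighborhood of their boundaries.

Each annulus is divided by $2n$ crossing arcs, since otherwise Legendrian realization would give a core curve with twisting greater than $-n$. By flexibility we can rule the annuli by Legendrian circles, which then fill invariant neighborhoods of them. Near the boundaries we take a translation in $\zeta$ as the transverse contact vector field, so the circles are fibers there. An isotopy turns all these circles into fibers. The fibers are now Legendrian with twisting $-n$ over a neighborhood $R$ of the disk and the arcs. Choose the solid tori $W$ over the complementary disks, enlarged so that their boundaries lie over the interior of $R$.

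Give $B$ a conformal structure for which the coordinates $\zeta$ are holomorphic. Along a fiber over $R$, the projection of $\xi$ is a cooriented line which turns monotonically $n$ times. Reparametrizing the fibers by an isotopy, we make it turn at constant speed. Then $\xi=\ker\Re\omega$ over $R$, where $\omega$ is a nowhere zero horizontal form of type $(1,0)$ with $L_X\omega=2\pi in\,\omega$.

Near $\partial W$, write $\omega=e^{2\pi in\theta}\zeta^{m-1}e^{G(\zeta)}d\zeta$ with $m\in\Z$ and $G$ smooth. As $\omega$ is defined on the quotient, $G(\tau\zeta)-G(\zeta)$ is constant, and this constant is zero because $\tau^\alpha=1$. So $G$ is a function on the base. Cut it off away from $\partial W$ and replace $\omega$ by $e^{-G}\omega$. This changes $\xi$ by rotating the fibers, which is an isotopy.

With $z=\log\rho$ and $u=n\theta+m\varphi/2\pi$, the form $\Re\omega$ is now a positive multiple of $\cos(2\pi u)\,dz-\sin(2\pi u)\,d\varphi$ near $\partial W$. Thus $\partial W$ is convex, and its dividing set meets each fiber $2n$ times. By $(*)$ and Theorem~\ref{thm:solid}~a), it has two components and $m\ne0$. So $u$ is part of a linear coordinate system on $\partial W$, and rescaling $z$ gives c).

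If $m<0$, apply Theorem~\ref{thm:solid}~b) to $-d$. The open cone of $-d$ and $M$ contains $nM-\alpha d$, which is parallel to $F$, and this contradicts $(*)$. Hence $m\ge1$, and the formula in b) extends $\omega$ over $W$.

Finally, $\omega$ is a section of the orbifold line bundle $T^*B\otimes\mathcal L^n$, where the sections of $\mathcal L$ are the functions $f$ on $V$ with $Xf=2\pi if$. Since $\mathcal L$ has degree $-e$, counting zeros gives
\[
-\chi-ne=\sum_W\frac{m-1}{\alpha}\ge0.\qedhere
\]
\end{proof}

\subsection{Transverse models}

Near a core, $\Re\omega$ is the pull-back of a contact form under $\zeta\mapsto\zeta^m$. We perturb it in the way usual for branched covers \cite{Gonzalo}. Choose a 1--form $\beta$ on $V$ with $\beta(X)=1$, equal to $d\theta+\rho^2d\varphi$ near the cores. Choose a function $h$ supported in the interiors of the solid tori and equal to $1$ near the cores.

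\begin{lem}\label{lem:model}
For small $\varepsilon\ne0$, the plane field $\xi_\varepsilon=\ker(\Re\omega+\varepsilon h\beta)$ is a contact structure isotopic to a transverse one. Its Euler number on each $W$ is $\operatorname{sign}(\varepsilon)(1-m)$.
\end{lem}

\begin{proof}
For $0\le t\le1$, put $\eta_t=\Re\omega+\varepsilon\bigl((1-t)h+t\bigr)\beta$. Near a core, the ratio of $\eta_t\wedge d\eta_t$ to $\rho\,d\rho\wedge d\varphi\wedge d\theta$ is at least
\[
2\pi n\rho^{2m-2}-2\pi n|\varepsilon|\rho^m+2\varepsilon^2 .
\]
When $\pi n\rho^2<4$, this is a positive definite quadratic form in $(\rho^{m-1},|\varepsilon|)$. So $\eta_t$ is contact on a neighborhood of the cores which does not depend on $\varepsilon\neq0$. Outside this neighborhood $\Re\omega$ is contact, and hence so is $\eta_t$ for small $\varepsilon$. Since $\eta_1(X)=\varepsilon$, Gray's theorem gives the first claim.

On $W$, let $Y\in\ker\beta$ be the vector field whose projection to the $\zeta$--plane is Euclidean dual to $\Re\omega$. Then $\rho^{2m-2}X-\varepsilon hY$ is a section of $\xi_\varepsilon$ which directs the ruling of $\partial W$ and can vanish only on the core. Near the center of the disk $\{\theta=0\}$ it projects to $-\varepsilon\bar\zeta^{\,m-1}$, which has index $1-m$. There the projection of $\xi_\varepsilon$ to the $\zeta$--plane preserves orientation if $\varepsilon>0$ and reverses it if $\varepsilon<0$.
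\end{proof}

\section{Universally tight contact structures}\label{S:converse}

We now prove (ii)$\Rightarrow$(i), which completes the proof of Theorem~\ref{thm:main}. Let $\xi$ be universally tight with $t(\xi)=-n$, in the form given by Proposition~\ref{prop:normal}. Cut each $W$ into basic slices by Theorem~\ref{thm:solid}~c). All double loops in the solid tori will be handled by the following remark.

\begin{lem}\label{lem:loops}
Let $d,\mu\in H_1(\partial W,\Z)$ satisfy $d\cdot M\ge2$, $d\cdot F\ge n$ and $d\cdot\mu=1$. If $\mu=xM+yF$ with $x,y\ge0$, then $\mu$ is not contractible in $V$.
\end{lem}

\begin{proof}
We have $1=x\,(d\cdot M)+y\,(d\cdot F)\ge yn$. Also $y\ne0$, since otherwise $\mu$ would be an integer multiple of $M$ and $d\cdot M$ would divide $1$. So $\mu$ is homotopic to a closed orbit of period $y\in(0,1/n]$, and Lemma~\ref{lem:period} applies.
\end{proof}

\step{1.} \emph{The slices of a given solid torus all have the same sign.}

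Put $n_j=d_j\cdot F$. These numbers are positive because $d_j$ lies in the cone of $d_0$ and $M$. So $(*)$ gives $n_j\ge n=n_0$. Since $d_{j-1}\cdot d_j=d_j\cdot d_{j+1}=1$, we have $d_{j-1}+d_{j+1}=a_jd_j$ for an integer $a_j$, and $a_j\ge2$ because $m_{j-1}>m_j$. The sequence $(n_j)$ is therefore convex. As $n_1\ge n_0$, it is non-decreasing.

Suppose that $s_j=-s_{j+1}$ for some $1\le j<k$, so that $m_j\ge2$. Make $T_j$ standard with ruling $v=d_j-2d_{j-1}$. Then $d_j\cdot v=2$ and $d_{j-1}\cdot v=1$. By Lemma~\ref{lem:bypass}~b), the slice $N_j$ contains an embedded bypass based on a segment $a\subset T_j$ of sign $-s_j=s_{j+1}$. Lemma~\ref{lem:slide}, with $v'=M$, gives a bypass in $N_{j+1}$ based on $a$. Their union is an immersed disk with untwisted boundary.

The class $\mu$ of a double loop satisfies $d_j\cdot\mu=1$, so $\mu=b\,d_j-d_{j-1}$ for an integer $b$. It lies between $v$ and $M$, which means $1/2\le b\le m_{j-1}/m_j$. Writing $\mu=xM+yF$, we get
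\[
\alpha x=b\,n_j-n_{j-1}\ge0,\qquad \alpha y=m_{j-1}-b\,m_j\ge0 .
\]
By Lemma~\ref{lem:loops}, no double loop is contractible. This contradicts Lemma~\ref{lem:lift}.

\medskip
Each solid torus with $m\ge2$ thus has a sign, and those with $m=1$ contain no slice.

\step{2.} \emph{The solid tori with $m\ge2$ all have the same sign.}

Suppose that $W$ has sign $s$ and $W'$ has sign $-s$. Join $\partial W$ to $\partial W'$, outside the solid tori, by an embedded annulus $A$ which is a union of fibers and is radial near its ends. Since $\xi=\ker\Re\omega$ there, $A$ is tangent to $\xi$ along $2n$ arcs which cross it and alternate in sign. Three consecutive arcs, of which the outer two coincide if $n=1$, span an immersed rectangle. Its sides are untwisted Legendrian arcs, and its ends are segments $a\subset\partial W$ and $a'\subset\partial W'$.

The sign of each end is the sign of the middle arc when $A$ is oriented by $(\partial_z,X)$ at that end. These two orientations of $A$ are opposite, because $\partial_z$ points into $A$ at both ends. We can therefore choose the middle arc so that $a$ has sign $s$ and $a'$ has sign $-s$.

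Apply Lemma~\ref{lem:slide}, with $v=F$ and $v'=M$, to the outermost slices of $W$ and $W'$. This caps both ends of the rectangle with bypasses, and gives an immersed disk with untwisted boundary. The double loops of the bypasses are not contractible by Lemma~\ref{lem:loops}. The rectangle has double loops only if $n=1$. They are then regular fibers, which are not contractible by Lemma~\ref{lem:period}. Again this contradicts Lemma~\ref{lem:lift}.

\step{3.} \emph{Conclusion.}

All slices have a common sign $s$, chosen arbitrarily if there is no slice. By Theorem~\ref{thm:solid}~c), the Euler number of $\xi$ on each $W$ is $s(m-1)$. Take a small $\varepsilon$ of sign $-s$. By Lemma~\ref{lem:model}, $\xi_\varepsilon$ has the same Euler numbers and is isotopic to a transverse structure, so it is tight by Section~\ref{S:transverse}. It agrees with $\xi$ outside the solid tori and near their boundaries. By Theorem~\ref{thm:solid}~d), $\xi$ is isotopic to $\xi_\varepsilon$, and hence to a transverse contact structure. \qed

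\end{document}
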